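\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{lmodern,amssymb,amsmath,amsthm,tikz}
\usepackage[colorlinks=true,allcolors=violet]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\coreg}{coreg}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
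\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dP}{dP}
\DeclareMathOperator{\LG}{LG}

\title{Fano threefolds up to volume\\ preserving equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which maximal log Calabi--Yau pairs $(X,\Delta)$ have a toric model when $X$ belongs to one of the eight families of rational Fano threefolds of Picard rank one. In five families every pair has one. In the other three a toric model exists if and only if $\Delta$ contains a curve of degree coprime to $2$, $2$ and $3$ respectively. This condition can fail in all three, which disproves a conjecture of Ducat. The obstruction comes from rationality over non-closed fields, and the same criterion governs pairs of coregularity one.
\end{abstract}

\section{Introduction}

\subsection{Log Calabi--Yau pairs}

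A \emph{log Calabi--Yau pair} $(X,\Delta)$ is a projective log canonical pair over $\CC$ with $\Delta$ reduced and $K_X+\Delta\sim0$. Thus $\Delta$ is the polar divisor of a rational volume form $\omega$ without zeros. A birational map of pairs is \emph{volume preserving} if it identifies the two forms up to a scalar. The \emph{coregularity} is the least dimension of a log canonical centre on a dlt modification. It is a volume preserving invariant, and a pair of coregularity zero is called \emph{maximal}.

\paragraph{Toric models.}
A \emph{toric model} of $(X,\Delta)$ is a volume preserving map to a toric variety with its toric boundary. The problem of recognising the maximal pairs which have one goes back to Shokurov. Ducat solved it for $X=\PP^3$.

\begin{thm}[{\cite[Theorem 1.2]{ducat}}]\label{thm!ducat}
A log Calabi--Yau pair $(\PP^3,\Delta)$ of coregularity at most one is volume preserving equivalent to
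\begin{equation}\label{eq!standard}
\big(\PP^1\times\PP^2,\ \{0,\infty\}\times\PP^2+\PP^1\times C\big),
\end{equation}
where $C$ is a smooth cubic in coregularity one and the coordinate triangle in coregularity zero.
\end{thm}

He conjectured in \cite[\S1.4.1]{ducat} that every maximal pair on a rational threefold has a toric model.

\subsection{Main result}

Let $X$ be a smooth Fano threefold with $\Pic X=\ZZ H$ and $H$ ample. Degrees of curves are measured by $H$. There are seventeen families of such threefolds. The eight in Table~\ref{table!families} consist of rational varieties, and in each of the other nine the general member is irrational \cite{ip}. We let $m(X)$ be the largest integer $m$ such that $2m^2$ divides $-K_X\cdot H^2$.

\begin{table}[htp]
\centering
\caption{The eight families.}\label{table!families}
\def\arraystretch{1.2}
\begin{tabular}{|c|l|ccc|}\hline
$X$ & Description & $-K_X$ & $-K_X\cdot H^2$ & $m(X)$\\ \hline
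$\PP^3$ & projective space & $4H$ & 4 & 1\\
$Q$ & quadric in $\PP^4$ & $3H$ & 6 & 1\\
$V_4$ & intersection of two quadrics in $\PP^5$ & $2H$ & 8 & 2\\
$V_5$ & quintic del Pezzo threefold & $2H$ & 10 & 1\\
$X_{12}$ & prime Fano threefold of genus 7 & $H$ & 12 & 1\\
$X_{16}$ & prime Fano threefold of genus 9 & $H$ & 16 & 2\\
$X_{18}$ & prime Fano threefold of genus 10 & $H$ & 18 & 3\\
$X_{22}$ & prime Fano threefold of genus 12 & $H$ & 22 & 1\\ \hline
\end{tabular}
\end{table}

\begin{defn}
A \emph{deformation of $(X,\Delta)$ with constant boundary} is a smooth projective morphism $\sX\to B$ to a smooth variety, with a fibre $\sX_b=X$, together with an embedding of $\Delta\times B$ over $B$ as a Cartier divisor in $\sX$ which extends $\Delta\subset X$.
\end{defn}

\begin{thm}\label{thm!main}
Let $X$ belong to one of the families in Table~\ref{table!families}, and let $(X,\Delta)$ be a log Calabi--Yau pair with $\coreg(X,\Delta)\leq1$. The following are equivalent.
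\begin{enumerate}
\item $(X,\Delta)$ is volume preserving equivalent to a pair of the form \eqref{eq!standard}. For a maximal pair this says that it has a toric model.
\item $\Delta$ contains a curve whose degree is coprime to $m(X)$.
\item For every deformation $\sX\to B$ of $(X,\Delta)$ with constant boundary, the generic fibre is rational over the field $\CC(B)$.
\end{enumerate}
These conditions always hold for $\PP^3$, $Q$, $V_5$, $X_{12}$ and $X_{22}$. In each of the families $V_4$, $X_{16}$ and $X_{18}$ there are maximal pairs, and pairs of coregularity one, for which they fail.
\end{thm}

No generality is assumed of $X$ or $\Delta$. Thus Ducat's conjecture is true for exactly five of the eight families. It also holds for many Fano threefolds of higher Picard rank.

\begin{cor}\label{cor!higher}
Let $X$ be any smooth Fano threefold with $h^{1,2}(X)\leq1$. Then every log Calabi--Yau pair $(X,\Delta)$ of coregularity at most one is volume preserving equivalent to a pair of the form \eqref{eq!standard}.
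\end{cor}

\paragraph{Outline of the proof.}
For $(1)\Rightarrow(3)$ we show that a volume preserving map to $\PP^3$ factors into a blowup supported on $\Delta$, some flops, and a contraction. The blowup extends \emph{canonically} to every deformation with constant boundary, so that no extension of $\CC(B)$ is needed. For $(3)\Rightarrow(2)$ we take the family of all threefolds through $\Delta$ in a homogeneous space, and apply the rationality criteria of Kuznetsov \& Prokhorov. For $(2)\Rightarrow(1)$ we use a singular point of $\Delta$ to produce the volume preserving Sarkisov links of Figure~\ref{fig!flow}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=1.7,yscale=1.3]
\node (a) at (0,2) {$X_{22}$};
\node (b) at (1.5,2) {$X_{16}$};
\node (c) at (3,2) {$X_{12}$};
\node (d) at (4.5,2) {$X_{18}$};
\node (e) at (6,2) {$V_4$};
\node (v) at (1.5,1) {$V_5$};
\node (q) at (3,1) {$Q$};
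\node (f) at (5.2,1) {$\dP$ fibration};
\node (p) at (0,0) {$\PP^3$};
\node (r) at (3.6,0) {$\PP^1$-bundle};
\foreach \s/\t in {a/p,a/v,b/p,b/v,b/f,c/v,c/q,c/f,d/q,d/f,e/f,v/r,q/p,f/r,r/p}
 \draw[->] (\s) -- (\t);
\end{tikzpicture}
\caption{The volume preserving maps used in the proof. The route depends on $\Delta$.}\label{fig!flow}
\end{figure}

\subsection{A first example}\label{sec!first}

Let $q_1,q_2$ be general quadratic forms in $x,y,z,u,v$ which reduce to $x^2$ and $y(x+y)$ modulo $(z,u,v)$, and put
\[ X=\{tu=q_1,\ tv=q_2\}\subset\PP^5,\qquad \Delta=X\cap\{z^2=uv\}. \]
Then $X$ is a smooth $V_4$. The only singularity of $\Delta$ is a cusp $z^2=x^2y(x+y)+\cdots$ at the coordinate point $P$ of $t$, so the pair is maximal. The map $(z:u:v)$ sends $\Delta$ to a conic, and its base locus has even length on every branch of a curve in $\Delta$ through $P$. Hence every curve in $\Delta$ has even degree. (The details are in \S\ref{sec!examples}.)

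The usual parameterisation of $X$ is the projection from a line. It is not volume preserving here, since $\Delta$ contains no lines. To rule out every other parameterisation, we let $X$ move in the $\PP^2$ of pencils of quadrics through $\Delta$. The generic member contains no line defined over $\CC(\PP^2)$ and is therefore irrational over this field. A toric model of $(X,\Delta)$ would make it rational.

\subsection{Relationship to other work}

\subsubsection{Toric models of threefold pairs}
Kaloghiros \cite{kal} constructed maximal threefold pairs which have no toric model because the threefold is irrational. The papers \cite{lmv,afmy} construct boundaries with toric models on many rational Fano threefolds, whereas we consider all boundaries. See \cite{moraga} for a survey, including Ducat's conjecture. Theorem~\ref{thm!ducat} is an ingredient of our proof.

\subsubsection{Volume preserving maps in families}
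Lemma~\ref{lem!factor} is a variant of the factorisation theorem of Corti \& Kaloghiros \cite[Theorem 7]{ck}, adapted so that only flops occur. Ji \& Moraga \cite{jm} and Moraga \& Oda \cite{mo} study the stronger cluster type property in families, and \cite{mo} proves that it is constant in suitable equisingular families of Fano threefold pairs. Those results concern closed fibres. For our purposes the field of definition on the generic fibre is essential, since every closed fibre is rational.

\subsubsection{Rationality over non-closed fields}
The criteria that we use are due to Hassett \& Tschinkel \cite{ht} and Benoist \& Wittenberg \cite{bw} for $V_4$, and to Kuznetsov \& Prokhorov \cite{kp} in general. The families to which we apply them were studied by Iliev \& Manivel \cite{im} when $\Delta$ is a smooth K3 surface. The integer $m(X)$ is also familiar from Scattone's work \cite{scattone}: the moduli space of K3 surfaces of degree $-K_X\cdot H^2$ has more than one zero-dimensional cusp exactly when $m(X)>1$.

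\subsubsection{What remains open}
We do not know whether condition (3) characterises toric models on all smooth rational threefolds. Among Fano threefolds of higher Picard rank, we do not treat the primitive families 2.18 and 3.2 of \cite{mm}, or those which blow down only to them.

\subsection{Notation}
A del Pezzo surface of degree $d$ is called a $\dP_d$. For a divisorial valuation $v$ we write $a(v)\in\ZZ_{\geq0}$ for its log discrepancy with respect to the given log Calabi--Yau pair. Birational transforms of divisors usually keep their names. We say that a threefold pair is \emph{standard} if it is volume preserving equivalent to some log Calabi--Yau pair $(\PP^3,\Delta')$.

\section{Fibred log Calabi--Yau pairs}

A pair is standard as soon as
\begin{equation}\label{eq!quartic}
\CC(X)=\CC(x,y,z)\quad\text{and}\quad \omega=\frac{dx\wedge dy\wedge dz}{G(x,y,z)}\quad\text{for a polynomial $G$ with }\deg G\leq4,
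\end{equation}
because such a form has no zeros on $\PP^3$.

We recall two facts from \cite[\S1.3, \S2]{ducat}. If $a(v)=0$ then the divisor of $v$, with the residue of $\omega$, has a log Calabi--Yau model of the same coregularity as $(X,\Delta)$. A log Calabi--Yau surface of coregularity at most one is either rational, or birational to $C\times\PP^1_u$ with the form $\theta\wedge du/u$, where $\theta$ is a regular form on an elliptic curve $C$.

\subsection{$\PP^1$-bundles}

\begin{prop}\label{prop!bundle}
Let $(X,\Delta)$ be a log Calabi--Yau pair of coregularity at most one on a rational threefold. Suppose that $\CC(X)=\CC(S)(z)$ for a surface $S$, and that $\omega=\frac{dz}{p(z)}\wedge\eta$, where $\eta$ is a rational $2$-form on $S$ and $p\in\CC(S)[z]$ has degree at most two. Then $(X,\Delta)$ is standard. In particular this holds if $X$ is a $\PP^1$-bundle over a smooth projective rational surface.
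\end{prop}

\begin{proof}
The surface $S$ is rational. The form $dz/p$ has two distinct poles, since the pair is log canonical. So we may write
\[ \omega=\frac{dz}{z^2-f}\wedge\eta,\qquad f\in\CC(S)^\times. \]

\paragraph{The split case.}
We say that $\omega$ is \emph{split} if $\CC(X)=\CC(S')(u)$ and $\omega=\frac{du}u\wedge\eta'$ for a form $\eta'$ on a surface $S'$. This holds if $f$ is a square. Here $\eta'$ is the residue along $u=0$, so we may take $S'$ to be a smooth rational surface on which $\eta'$ has no zeros. Contract $S'$ to $\PP^2$ or $\FF_n$. Elementary transformations at boundary points off the negative section take $\FF_n$ to $\FF_1$, and hence to $\PP^2$. Thus $\eta'=dx\wedge dy/c(x,y)$ with $\deg c\leq3$, and \eqref{eq!quartic} holds.

\paragraph{The double cover.}
Suppose that $f$ is not a square. Let $Y$ be the surface $z^2=f$, with involution $\iota$ and residue $\omega_Y=\eta/2z$, so that $\iota^*\omega_Y=-\omega_Y$. Replacing $\sqrt f$ by another anti-invariant function only rescales $z$. Therefore $\omega$ can be recovered from any presentation of $(Y,\iota,\omega_Y)$.

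Choose a smooth projective model of $Y$ on which $\iota$ is regular and which dominates a log Calabi--Yau model. The zero divisor $N$ of $\omega_Y$ has negative definite support. If $N\neq0$ then some component $C$ has $N\cdot C<0$, so $K_Y\cdot C<0$ and $C$ is a $(-1)$-curve. By negative definiteness $C$ and $\iota C$ are equal or disjoint, and we contract them. Repeating this, we may assume that $\omega_Y$ has no zeros.

Suppose that $Y$ is birational to $C\times\PP^1_u$ with $\omega_Y=\theta\wedge du/u$. Since $S$ is rational we have $\iota^*\theta=-\theta$, and so $\iota^*u/u\in\CC(C)$. By Hilbert's Theorem 90 we may take $u$ to be invariant. Choosing $\sqrt f\in\CC(C)$ shows that $\omega$ is split.

Otherwise $Y$ is rational. By \cite[Theorem 1.4]{bb}, after further equivariant contractions we are in one of the following cases.

\paragraph{A conic fibration with trivial action on the base, or a linear involution of $\PP^2$.}
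The isolated fixed point of a linear involution lies on the boundary, because $\omega_Y$ is anti-invariant. Blowing it up reduces the second case to the first. Let $\CC(s)$ be the function field of the base. On the generic fibre $\iota$ exchanges the two poles of $\omega_Y/ds$. Hence we may take $f\in\CC(s)[x]$ to be quadratic, with
\[ \omega=\frac{dz\wedge dx}{z^2-f(x)}\wedge\theta \]
for a form $\theta$ on the base. By Tsen's theorem the affine conic $z^2=f(x)$ has a point $(x_0,z_0)$ over $\CC(s)$. Put $x=x_0+r$ and $z=z_0+rv$. Then $z^2-f=ru$, where $u=\alpha+r\beta$ with $\alpha,\beta\in\CC(s)[v]$ and $\beta\ne0$. Thus $\omega=\frac{dv}{\beta}\wedge\frac{du}u\wedge\theta$ is split.

\paragraph{A $\PP^1$-bundle with nontrivial action on the base, or the exchange of factors of $\PP^1\times\PP^1$.}
Put $\Gamma=-\frac12\operatorname{div}(\eta^2/f)$. This is an effective log canonical boundary on $Y/\iota$, on its minimal resolution, and on any contraction of the latter. We claim that there is a model $\PP^2$ on which $\Gamma=\{q_1=0\}+\frac12\{q_2=0\}$ for two conics. Granting this, up to a scalar
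\[ \omega=\frac{dz\wedge dx\wedge dy}{q_1\,(z^2-q_2)}, \]
which has the form \eqref{eq!quartic}.

For the exchange of factors the claim holds on $Y/\iota=\PP^2$. In the other case take a relatively minimal model $\FF_n\to\PP^1_s$ of the resolved quotient, where $f=s$. The fibres $s=0,\infty$ have coefficient $\frac12$ in $\Gamma$, all other coefficients are integers, and the horizontal part of $\Gamma$ is a reduced bisection $D$. If $D$ is reducible then $\eta=\frac{du}u\wedge\theta(s)$, so $\omega$ is split and we are already done. Otherwise a section $\sigma$ with $\sigma^2=-n$ satisfies $2-n=\Gamma\cdot\sigma\geq D\cdot\sigma+1$, so $n\leq1$. After an elementary transformation at a point of $D$ if necessary, we have $n=1$. Contracting $\sigma$ proves the claim.

\paragraph{A Geiser involution.}
The boundary of $Y$ is the preimage of a line, which we put at infinity. Then $\omega=dz\wedge dx\wedge dy/(z^2-f(x,y))$ with $\deg f=4$.

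\paragraph{A Bertini involution.}
Putting the boundary at infinity in $\PP(1,1,2,3)$ gives $\omega=dz\wedge dx\wedge dy/G$, where $G=0$ is the affine equation of the $\dP_1$ and $x,y,z$ have weights $1,2,3$. We use the map $\varphi_3$ of \cite[\S5.2]{ducat}. After a triangular change of coordinates, $y=z=0$ is a $(-1)$-curve on $Y$. Then $G=z^2+\beta(x)z-y\alpha(x,y)$ with $\deg\beta\leq3$ and $\deg\alpha\leq4$. Substituting $z=uy$ gives $\omega=du\wedge dx\wedge dy/(u^2y+\beta u-\alpha)$, as required.
\end{proof}

\subsection{Del Pezzo fibrations}

\begin{prop}\label{prop!dp}
Let $(X,\Delta)$ be a log Calabi--Yau threefold pair of coregularity at most one. Let $X\to\PP^1$ be a morphism whose generic fibre is a smooth $\dP_d$ of Picard rank one, with $d\in\{5,6,8\}$, and let $F$ be the class of a fibre. Suppose that for each prime $p\mid d$ there is a curve $C\subset\Delta$ with $p\nmid F\cdot C$. Then $(X,\Delta)$ is standard.
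\end{prop}

\begin{proof}
Let $(S,D)$ be the generic fibre, defined over $k=\CC(s)$. Since $D^2=d$, the hypothesis gives a zero-cycle of degree one on $D$. We first show that $D(k)\neq\emptyset$.

If $D$ is smooth, this follows from Riemann--Roch. Otherwise $D_{\bar k}$ is a cycle of rational curves, and the Galois group acts on its dual circle through a finite subgroup of $O(2)$. The order of the rotation subgroup divides the degree of every closed point of $D$, so it is one. The Galois group therefore fixes a node or a component. A fixed node is a $k$-point, and a fixed component has a $k$-point by Tsen's theorem.

A point $x\in D(k)$ lies on no $(-1)$-curve. Indeed at most two could pass through $x$, and their sum would be defined over $k$ and have nonpositive square. Blow up $x$ and contract the $(-1)$-curves which meet the exceptional curve. There are five, three or two of these for $d=5,6,8$, and they are disjoint. The result is a form of $\PP^2$ if $d=5$ or $8$, and a form of $\PP^1\times\PP^1$ if $d=6$. The boundary remains effective because $x\in D$. It still has a $k$-point, since the exceptional curve either lies in the boundary or meets it once.

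Repeating the step if $d=6$, we reach $\PP^2_k$ with a $k$-point on the boundary. We blow up this point and apply Proposition~\ref{prop!bundle} to the ruling of $\FF_1$.
\end{proof}

\section{Deformations with constant boundary}

The following result holds in every coregularity.

\begin{thm}\label{thm!obstruction}
Let $X$ be a smooth Fano threefold of Picard rank one and let $(X,\Delta)$ be a standard log Calabi--Yau pair. If $\sX\to B$ is a deformation with constant boundary and $K=\CC(B)$, then the generic fibre $\sX_K$ is rational over $K$.
\end{thm}

\subsection{Factorising a volume preserving map}

\begin{lem}\label{lem!factor}
A volume preserving map $(X,\Delta)\dashrightarrow(\PP^3,\Delta')$ factors as
\[ X\xleftarrow{\ g\ }W\dashrightarrow W'\longrightarrow\PP^3, \]
where $W$ and $W'$ are projective, $\QQ$-factorial and terminal, the outer maps are morphisms, the middle map is a sequence of flops, and $\omega$ has no zeros on $W$.
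\end{lem}

\begin{proof}
Take a common resolution $V$ on which $\operatorname{div}\omega=N-\Delta_V$ has simple normal crossing support, where $N$ is the divisor of zeros. Let $\sL$ be the pullback of the linear system of planes. For $0<\varepsilon\ll1$ we run the $(K_V+\Delta_V+\varepsilon\sL)$-MMP, first over $X$ to reach $W$, and then absolutely to reach a minimal model $W'$.

Let $v$ be a valuation with $a(v)\leq1$. Its centre on $V$ is not contained in $N$, because $(V,\Delta_V+N_{\rm red})$ is log canonical and so $a(v)\geq v(N_{\rm red})+v(N)$. On any model $V_i$ in the MMP, the log discrepancy of $v$ for $(V_i,\Delta_{V_i}+\varepsilon\sL_i)$ is
\[ a(v)-v(N_i)-\varepsilon\,v(\sL_i)\leq a(v), \]
and equality holds on $V$. Log discrepancies do not decrease in an MMP, and they increase strictly if the centre lies in the modified locus \cite[Lemma 3.38]{km}. We conclude:
\begin{equation}\label{eq!iso}
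\text{if $a(v)\leq1$, then every step is an isomorphism at the generic point of the centre of $v$.}
\end{equation}
In particular only components of $N$ are ever contracted.

Over $X$ we have $\sL\equiv-\sum m_jG_j$ on $V$, where the $G_j$ are the exceptional divisors. Take $\varepsilon$ with $\varepsilon m_j<1$ for all $j$. On $W$ the divisor $N-\varepsilon\sum m_jG_j$ is exceptional and nef over $X$, so it is $\leq0$ by the negativity lemma. Hence $N=0$ on $W$.

Now consider $W$ or any later model. An exceptional valuation whose log discrepancy with respect to the zero boundary is at most one has $a(v)\leq1$. By \eqref{eq!iso} it is centred in the smooth locus, which is impossible. So the model is terminal. Any curve in its boundary is the centre of a valuation with $a(v)\leq1$, namely the ordinary blowup. By \eqref{eq!iso}, neither the flipping nor the flipped curves of a step lie in the boundary. So $-K$ is nonnegative on both, and the step is a flop.

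Every divisor on $\PP^3$ has $a(v)\leq1$ and therefore survives on $W'$. On a common resolution $p\colon U\to W'$, $q\colon U\to\PP^3$ we thus have $p^*\sL\sim_\QQ q^*\sO(1)+R$ with $R$ effective and $q$-exceptional. Since $\sL$ is nef on $W'$, the negativity lemma gives $R=0$. Hence $q$ factors through $p$.
\end{proof}

\subsection{Extending the blowup}

\begin{lem}\label{lem!extend}
After shrinking $B$ to a Zariski neighbourhood of $b$, the morphism $g$ extends to a projective birational morphism $\sW\to\sX$ with $\sW$ flat over $B$ and $\sW_b=W$. Every exceptional prime divisor of $\sW_K\to\sX_K$ is geometrically irreducible.
\end{lem}

\begin{proof}
Since $X$ is smooth and $\omega$ has no zeros on $W$, the map $g$ is an isomorphism over $X\setminus\Delta$. It is the blowup of $I=g_*\sO_W(-G)$ for an effective exceptional divisor $G$.

\paragraph{The ideal $I$ is stable under vector fields vanishing on $\Delta$.}
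Let $t$ be a local equation of $\Delta$, let $\xi$ be a local vector field on $X$, and put $\delta=t\xi$. The contraction of $\omega$ with $\delta$ is a regular $2$-form, so it is also regular on the smooth locus of $W$. As $\omega$ has no zeros there, $\delta$ lifts to a regular vector field. Let $J$ be a local Jacobian determinant of $g$. Taking the Lie derivative of the pullback of a local generator of $\omega_X$ shows that $\delta(J)\in(J)$. Hence $\delta$ is tangent to every exceptional divisor, and $\delta(I)\subset I$.

Choose \'etale coordinates $x_1,x_2,x_3$ on $X$. For $k=|\alpha|$ we have
\[ t^{k+1}\partial_i\partial^\alpha=(t\partial_i)(t^k\partial^\alpha)-k(\partial_it)\,t^k\partial^\alpha, \]
so by induction every operator $t^{|\alpha|}\partial^\alpha$ preserves $I$.

\paragraph{Gluing.}
Let $\sU\subset\sX$ be a small affine neighbourhood of a point of $\Delta\times\{b\}$. Let $\tau$ be an equation of $\Delta\times B$ on $\sU$, and let $R$ be the $\tau$-adic completion of $\sO(\sU)$. The projection $\Delta\times B\to X$ and the identity of $\sX_b$ agree on $\Delta\times\{b\}$, so together they define a map $\Spec(R/\tau\mathfrak m_bR)\to X$. Since $X$ is smooth, this extends to $r\colon\Spec R\to X$. After shrinking $\sU$ we have $(r^*t)=(\tau)$. Then $r$ and the projection to $B$ identify the completion of $\sU$ with an open part of the completion of $X\times B$ along $\Delta\times B$.

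On an overlap, two such maps $r_0,r_1$ agree modulo $\tau$. So $r_1^*x_i=r_0^*x_i+c_i\,r_0^*t$ for some $c_i\in R$. For $h\in I$, Taylor's formula gives
\[ r_1^*h=\sum_\alpha\frac{c^\alpha}{\alpha!}\,r_0^*\big(t^{|\alpha|}\partial^\alpha h\big)\in r_0^*I\cdot R. \]
By symmetry $r_0^*I\cdot R=r_1^*I\cdot R$. These ideals contain a power of $\tau$, so they glue to a coherent ideal $\sI$ on a Zariski neighbourhood of $\sX_b$, trivial away from $\Delta\times B$. After shrinking $B$ it is defined on all of $\sX$.

Let $\sW$ be the blowup of $\sI$. Blowing up commutes with flat base change, so over each completed chart $\sW$ coincides with $W\times B$. Hence it is flat over $B$ with fibre $W$. The preimage of $\Delta\times B$ in $\sW$ is covered by open subsets of $g^{-1}(\Delta)\times B$, which proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm!obstruction}]
We use two results of Koll\'ar \& Mori about flat deformations over an analytic germ. A flop of terminal threefolds extends to any such deformation, compatibly with base change \cite[Theorem 11.10]{km92}. A proper morphism $h$ with $h_*\sO=\sO$ and $R^1h_*\sO=0$ extends to a morphism onto a deformation of its target \cite[Proposition 11.4]{km92}.

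Apply these to $\sW\to B$ and the maps of Lemma~\ref{lem!factor}. Since $\PP^3$ is rigid, for every $s$ in a Euclidean neighbourhood of $b$ there is a birational map $\sW_s\dashrightarrow\PP^3$ whose inverse contracts no divisor. A very general fibre is identified with $\sW_{\bar K}$ by an isomorphism of fields $\CC\cong\bar K$, so $\sW_{\bar K}$ also has such a map. It is given by a complete linear system $|L|$, where $L$ is the birational transform of a general plane.

The class group of $\sW_{\bar K}$ is generated by the ample generator of $\Pic\sX_{\bar K}$ and the exceptional divisors. The first is represented by a divisor over $K$, because it is Galois invariant and $\sX_K\supset\Delta_K$ has a $K$-point. The others are defined over $K$ by Lemma~\ref{lem!extend}. So we may take $L$ to be defined over $K$, and then $|L|$ gives a birational map $\sW_K\dashrightarrow\PP^3_K$.
\end{proof}

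\subsection{The families $V_4$, $X_{16}$ and $X_{18}$}\label{sec!three}

\begin{thm}[{\cite[Theorem 1.1]{kp}}]\label{thm!kp}
Let $K$ be a field of characteristic zero. If a form of $V_4$, $X_{16}$ or $X_{18}$ over $K$ is $K$-rational, then it contains a curve over $K$ of degree $1$, $3$ or $2$ respectively.
\end{thm}

Each of these threefolds is the zero locus of $c$ sections of a line bundle $A$ on a homogeneous space $Z$, as follows. For $X_{16}$ and $X_{18}$ this is Mukai's theorem \cite{mukai,bkm}.
\begin{center}
\def\arraystretch{1.2}
\begin{tabular}{|c|lcc|c|}\hline
$X$ & $Z$ & $A$ & $c$ & $H\cdot A^c\cdot\sigma$\\ \hline
$V_4$ & $\PP^5$ & $2H$ & 2 & 4\\
$X_{16}$ & $\LG(3,6)\subset\PP^{13}$ & $H$ & 3 & 8\\
$X_{18}$ & the adjoint variety of $G_2$ in $\PP^{13}$ & $H$ & 2 & 6\\ \hline
\end{tabular}
\end{center}
Here $\sigma$ is the unique Schubert class of codimension two, which generates $CH^2(Z)$. The last column follows from $H^2=\sigma$, $2\sigma$ and $3\sigma$ respectively. In each case it is divisible by $m(X)$.

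\begin{prop}\label{prop!irrational}
Let $X$ be a $V_4$, $X_{16}$ or $X_{18}$, and suppose that $m=m(X)$ divides the degree of every curve in $\Delta$. Then $(X,\Delta)$ has a deformation with constant boundary whose generic fibre is not rational over $K$.
\end{prop}

\begin{proof}
The surface $\Delta\subset Z$ is cut out by $c+1$ sections of $A$. The hyperplanes in their span define a family of threefolds $\sX_s\supset\Delta$ parameterised by $s\in\PP^c$, one of which is $X$. Let $B\subset\PP^c$ be the locus where $\sX_s$ is smooth. The sections also define a morphism $Z\setminus\Delta\to\PP^c$ with fibres $\sX_s\setminus\Delta$.

By Theorem~\ref{thm!kp} it is enough to show that $m$ divides the degree of every integral curve $C\subset\sX_K$. If $C\subset\Delta_K$, this follows by specialising to a closed point of $B$. Otherwise $C\setminus\Delta_K$ is the generic fibre of $T\setminus\Delta\to\PP^c$ for a subvariety $T\subset Z$ of codimension two. In $Z_K$ the scheme $\sX_K\cap T_K$ coincides with $C$ away from $\Delta_K$. So the intersection product $\sX_K\cdot T_K$ is represented by $C+\gamma$, where $\gamma$ is a $1$-cycle on $\Delta_K$. Therefore
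\[ \deg C=H\cdot A^c\cdot T-\deg\gamma\equiv0\pmod m.\qedhere \]
\end{proof}

\section{Sarkisov links}

\subsection{Strategy}

Let $\pi\colon Y\to X$ be the blowup of a singular point of $\Delta$ or of a smooth curve in $\Delta$, with exceptional divisor $E$. Put $\Delta_Y=\pi^*\Delta-2E$ in the first case and $\Delta_Y=\pi^*\Delta-E$ in the second. This divisor is effective, so $(Y,\Delta_Y)$ is a log Calabi--Yau pair and $\pi$ is volume preserving.

Suppose that $-K_Y$ is nef and big, and that the morphism $Y\to\overline Y$ to the anticanonical model contracts no divisor. Then there is a Sarkisov link
\begin{equation}\label{eq!link}
X\longleftarrow Y\dashrightarrow Y^+\longrightarrow X^+,
\end{equation}
where $Y^+$ is the flop of $Y$ (or $Y$ itself, if $Y$ is Fano) and the last map is an extremal contraction. Pushing forward $\Delta_Y$ makes every birational map in \eqref{eq!link} volume preserving.

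The type of the last contraction is determined by intersection numbers on $Y$. The cases that we need are classical and are listed in Table~\ref{table!links}. See \cite{takeuchi}, \cite[Chapter 4]{ip} and \cite[\S5]{kp}, and \cite{jp} for $V_4$ and $V_5$.

\begin{table}[htp]
\centering
\caption{The links \eqref{eq!link}. For a del Pezzo fibration over $\PP^1$, $F$ is the class of a fibre.}\label{table!links}
\def\arraystretch{1.15}
\begin{tabular}{|c|l|cc|l|}\hline
$X$ & Centre & $(-K_Y)^3$ & $K_Y^2\cdot E$ & Outcome\\ \hline
$Q$ & point & 46 & 4 & $\PP^3$\\
$V_4$ & point & 24 & 4 & $\dP_8$ fibration, $F=H-2E$\\
$V_5$ & point & 32 & 4 & $\PP^1$-bundle over $\PP^2$\\ \hline
$X_{12}$ & point & 4 & 4 & $V_5$\\
 & line & 8 & 3 & $\dP_5$ fibration, $F=H-2E$\\
 & conic & 6 & 4 & $Q$\\ \hline
$X_{16}$ & line & 12 & 3 & $\PP^3$\\
 & conic & 10 & 4 & $\dP_6$ fibration, $F=H-2E$\\
 & twisted cubic & 8 & 5 & $V_5$\\ \hline
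$X_{18}$ & point & 10 & 4 & $\dP_6$ fibration, $F=H-3E$\\
 & line & 14 & 3 & $Q$\\ \hline
$X_{22}$ & point & 14 & 4 & $\PP^3$\\
 & line & 18 & 3 & $V_5$\\ \hline
\end{tabular}
\end{table}

\subsection{Special centres}

Our centres are dictated by $\Delta$ and need not be general, so we have to check that the links exist. Apart from $\PP^3$ and $Q$, each $X$ is embedded by $|H|$ as an intersection of quadrics and contains no surface of degree at most two \cite{ip}.

The blowup of any point of $Q$ is Fano. For a point $P$ on $V_4$ or $V_5$, the divisor $-K_Y=2(H-E)$ is free and contracts only the lines through $P$. These are finite in number, since they lie in $X\cap T_PX$, which is cut out by quadrics in $\PP^3$ and so contains no surface. Thus the first three links always exist.

\begin{lem}\label{lem!exist}
Let $X$ have index one, and take a centre of a type listed in Table~\ref{table!links}. If it is a point $P$, assume that no line passes through $P$. If it is a twisted cubic, assume that its linear span contains no line of $X$. Then the link \eqref{eq!link} exists, except possibly for a point on $X_{12}$. In that case, if the link does not exist, then $\Delta$ contains a smooth conic.
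\end{lem}

\begin{proof}
We first check that $-K_Y$ is free. A line or a conic is the scheme-theoretic intersection of $X$ with its span. The same holds for the twisted cubic: otherwise the quadrics through $X$ would restrict to a pencil on its span, whose base locus contains a line. For a point, $X\cap T_PX$ is cut out by quadric cones with vertex $P$ and no common generator, so $H-2E$ is free. The table shows that $-K_Y$ is big.

Suppose that $Y\to\overline Y$ contracts a prime divisor $G\sim -\alpha K_Y-\beta E$, where $\alpha,\beta\in\ZZ$. Then $K_Y^2\cdot G=0$. The form $(D_1,D_2)\mapsto K_Y\cdot D_1\cdot D_2$ on $\Pic Y$ is nondegenerate, so $K_Y\cdot G^2\neq0$ and $G$ is contracted to a curve. A general member of $|{-K_Y}|$ is a smooth K3 surface which meets $G$ in a reduced union of contracted $(-2)$-curves. Each such curve $\ell$ satisfies $-2\leq G\cdot\ell<0$, that is,
\[ \beta\,(E\cdot\ell)\in\{1,2\}. \]
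Together with $\alpha(-K_Y)^3=\beta K_Y^2\cdot E$, this shows that $(-K_Y)^3$ divides $2K_Y^2\cdot E$. By Table~\ref{table!links} the centre is a point on $X_{12}$.

If $E\cdot\ell=2$ then $\pi(\ell)$ is a quartic curve with a double point at $P$, and it spans a $\PP^3$. A general plane in this $\PP^3$ meets $X$ in exactly four reduced points. A general curve section of $X$ through them is a smooth canonical curve with four coplanar points, and so it has a $g^1_4$. This is impossible, since it is a transverse linear section of the spinor tenfold \cite{mukai,mukai7}.

So $E\cdot\ell=1$. Since $E$ is positive on all contracted curves, every limit of the curves $\ell$ is irreducible. Thus $G$ is covered by birational transforms of smooth conics. Now $\Delta_Y$ meets $G$, because $K_Y\cdot G^2\ne0$, and $\Delta_Y\cdot\ell=0$. Hence $\Delta_Y$ contains one of these curves.
\end{proof}

\subsection{Links to del Pezzo fibrations}

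\begin{lem}\label{lem!flop}
Let $\coreg(X,\Delta)\leq1$ and suppose that a link in Table~\ref{table!links} ends in a $\dP_d$ fibration. If for each prime $p\mid d$ there is a curve $C\subset\Delta_Y$ such that $p\nmid F\cdot C$ on $Y$, then $(X,\Delta)$ is standard.
\end{lem}

\begin{proof}
Write $\Delta^+$ and $F^+$ for the transforms on the smooth threefold $Y^+$. By Proposition~\ref{prop!dp} it suffices to prove the following: if $p$ divides the degree of $F^+$ on every curve in $\Delta^+$, then it divides the degree of $F$ on every curve in $\Delta_Y$.

Both boundaries are pulled back from one Cartier divisor $\overline\Delta$ on $\overline Y$. Let $y\in\overline\Delta$ be a singular point of $\overline Y$. Over a small contractible Stein neighbourhood of $y$, taking degrees on the exceptional curves identifies the Picard group of $Y^+$ with $\ZZ^r$, where $r$ is the number of these curves. They all lie in $\Delta^+$, so here $F^+\sim pD^+$ for some divisor $D^+$. Then $F\sim pD$ on $Y$ over the same neighbourhood, where the transform $D$ is Cartier because $Y$ is smooth. This settles the flopping curves in $\Delta_Y$.

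It also shows that, on the normalised graph of the flop, the difference between the pullbacks of $F$ and $F^+$ is $p$ times a Cartier divisor near the preimage of $\overline\Delta$. So $F\cdot C\equiv F^+\cdot C^+\pmod p$ for every other curve $C\subset\Delta_Y$ with transform $C^+$.
\end{proof}

We will apply this to the following curves. If the centre is a curve through a singular point $P$ of $\Delta$, then the fibre $\gamma=\pi^{-1}(P)$ satisfies
\begin{equation}\label{eq!gamma}
\gamma\subset\Delta_Y\qquad\text{and}\qquad(H-2E)\cdot\gamma=2.
\end{equation}
Indeed, if the centre is locally $x=y=0$, then $\Delta$ has an equation $xh_1+yh_2$ with $h_1(P)=h_2(P)=0$.

\section{Connecting the eight families}\label{sec!connect}

In this section $\coreg(X,\Delta)\leq1$, and $\Delta$ contains an irreducible curve $C_0$ of degree coprime to $m(X)$. We show that $(X,\Delta)$ is standard.

If $\Delta$ had only Du Val singularities then the pair would have coregularity two. So we may fix a singular point $P\in\Delta$ which is not Du Val. When $X$ has index one, every line through a singular point of $\Delta$ lies in $\Delta$, since its intersection number with $\Delta$ is one.

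\subsection{The families $Q$, $V_5$ and $V_4$}
We blow up $P$. From $Q$ we reach $\PP^3$. From $V_5$ we reach a $\PP^1$-bundle, and Proposition~\ref{prop!bundle} applies. On $V_4$ the transform of $C_0$ has $F$-degree $\deg C_0-2\mult_PC_0$. This is odd, so Lemma~\ref{lem!flop} applies.

Note that $m(Q)=m(V_5)=1$. From now on it is therefore enough to reach $Q$ or $V_5$.

\subsection{The family $X_{22}$}
If a line passes through $P$, we blow it up and reach $V_5$. Otherwise we blow up $P$ and reach $\PP^3$.

\subsection{The family $X_{12}$}
If a line passes through $P$, we blow it up and reach a $\dP_5$ fibration. The curve $\gamma$ of \eqref{eq!gamma} has $F$-degree $2$, so Lemma~\ref{lem!flop} applies. Otherwise Lemma~\ref{lem!exist} leaves two possibilities. Either the link from $P$ exists and we reach $V_5$, or $\Delta$ contains a smooth conic, whose link takes us to $Q$.

\subsection{The family $X_{18}$}
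If a line passes through $P$, we blow it up and reach $Q$. Otherwise we blow up $P$ and reach a $\dP_6$ fibration with $F=H-3E$. The transform of $C_0$ has $F$-degree prime to $3$. As $P$ is not an ordinary double point of $\Delta$, the set $\Delta_Y\cap E$ contains a line of $E\cong\PP^2$. This line has $F$-degree $3$, which is odd. So Lemma~\ref{lem!flop} applies.

\subsection{The family $X_{16}$}
If $\Delta$ contains a line, we blow it up and reach $\PP^3$. Assume that it contains none. The lines on $X$ sweep out a surface \cite{ip}, which is ample and misses the singular locus of $\Delta$. So $\Delta$ has isolated singularities and is normal.

\begin{lem}
Some irreducible curve in $\Delta$ of degree at most three passes through a singular point of $\Delta$.
\end{lem}

\begin{proof}
Let $S\to\Delta$ be the minimal resolution. Then $K_S\sim-D$, where $D$ is effective and exceptional, and $D\neq0$ because $P$ is not Du Val. Hence
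\[ H^2=16,\qquad H\cdot K_S=0,\qquad K_S^2\leq-1. \]
The surface $S$ is rational or ruled over an elliptic curve, and it has $K_S^2<0$. So all of its $K_S$-negative extremal rays are spanned by $(-1)$-curves. Every $(-1)$-curve meets $D$ and has positive degree. It is enough to find one of degree at most three.

If there is none, then $L=H+4K_S$ is nef by the cone theorem. From $0\leq L^2=16+16K_S^2$ we get $K_S^2=-1$, $L^2=0$ and $L\cdot K_S=-4$. The divisor $L-K_S=\frac34L+\frac14H$ is nef and big, so $L$ is semiample. It defines a fibration whose fibre $f$ has $K_S\cdot f=-2$, and therefore $L\equiv2f$. Then $H\equiv2f-4K_S$ has even degree on every curve, which contradicts the existence of $C_0$.
\end{proof}

The curve given by the lemma is a smooth conic or a twisted cubic, since $\Delta$ contains no line and $X$ contains no plane cubic. The span of a twisted cubic lies in the hyperplane which cuts out $\Delta$, so it contains no line of $X$. Its link exists by Lemma~\ref{lem!exist} and takes us to $V_5$. The link from a conic ends in a $\dP_6$ fibration with $F=H-2E$. The transform of $C_0$ has odd $F$-degree and the curve $\gamma$ of \eqref{eq!gamma} has $F$-degree $2$. So Lemma~\ref{lem!flop} applies.

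\section{Pairs without a toric model}\label{sec!examples}

\begin{lem}\label{lem!veronese}
Let $\Delta\in|{-K_X}|$ be smooth away from a point $P$. Give local coordinates $x,y,z$ at $P\in X$ the weights $w=(1,1,1)$ or $(1,1,2)$, and suppose that the following hold.
\begin{enumerate}
\item The initial form of the equation of $\Delta$ has degree $3$ or $4$ respectively. It defines a smooth or nodal curve $\Gamma$ in the smooth locus of $\PP(w)$.
\item There is a linear system $\Lambda\subset|H|$ with no base points on $\Delta\setminus P$, which maps $\Delta$ into the $m$th Veronese image of a projective space.
\item The members of $\Lambda$ have weighted order at least $m$ at $P$, and their terms of degree $m$ have no common zero on $\Gamma$.
\end{enumerate}
Then $m$ divides the degree of every curve in $\Delta$. Moreover $(X,\Delta)$ is log Calabi--Yau, of coregularity one if $\Gamma$ is smooth and zero if $\Gamma$ is nodal.
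\end{lem}

\begin{proof}
The exceptional divisor of the weighted blowup of $P$ has log discrepancy zero, and adjunction to it gives the pair $(\PP(w),\Gamma)$. The last statement follows by inversion of adjunction.

Let $C\subset\Delta$ be an irreducible curve. On its normalisation the moving part of $\Lambda$ has degree divisible by $m$, by (2). For a branch of $C$ at $P$, let $k$ be the minimum of $\ord x/w_1$, $\ord y/w_2$ and $\ord z/w_3$. The leading coefficients of the branch define a point of $\Gamma$. This is a smooth point of $\PP(w)$, so $k$ is an integer. By (3) the fixed part of $\Lambda$ has order exactly $mk$ on the branch.
\end{proof}

\subsection{The family $V_4$}
Take the pair of \S\ref{sec!first}, with $w=(1,1,2)$ and $\Lambda=\langle z,u,v\rangle$. Let $\bar q_1,\bar q_2$ be the reductions of $q_1,q_2$ modulo $(z,u,v)$. They are coprime, so the plane $T=\{z=u=v=0\}$ meets $X$ only at the smooth point $P$. Away from $T$ the quadric $z^2=uv$ is smooth, so $X$ and $\Delta$ are smooth there by Bertini's theorem.

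The system $\Lambda$ maps $\Delta$ to a conic, and its initial terms $z,\bar q_1,\bar q_2$ have no common zero. Thus Lemma~\ref{lem!veronese} applies with $m=2$ and $\Gamma=\{z^2=\bar q_1\bar q_2\}$. This curve is nodal for the choice in \S\ref{sec!first}, and smooth for general $\bar q_1,\bar q_2$.

\subsection{The family $X_{16}$}
The variety $Z=\LG(3,6)\subset\PP^{13}$ has coordinates $(t,M,M',s)$, where $M$ and $M'$ are symmetric $3\times3$ matrices, and equations
\[ \adj M=tM',\qquad \adj M'=sM,\qquad MM'=st\cdot\mathrm{Id}. \]
Near $P=(1,0,0,0)$ it is parameterised by $(1,M,\adj M,\det M)$. On the hyperplane section $\Sigma=\{s=0\}$ the matrix $M'$ has rank at most one. So the system $\Lambda$ spanned by its entries maps $\Sigma$ to the Veronese surface. The base locus is the cone $T=\{M'=0,\ s=0,\ \adj M=0\}$. The scheme $\Sigma\setminus T$ is reduced and is a single orbit of the stabiliser of $P$, so it is smooth.

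Choose a net of symmetric matrices containing no matrix of rank one, cut out by linear forms $\ell_1,\ell_2,\ell_3$. Put
\[ X=Z\cap\{\ell_i(M)=\lambda_i(M',s):i=1,2,3\},\qquad\Delta=X\cap\Sigma, \]
where the $\lambda_i$ are general linear forms. Then $X\cap T=\{P\}$, and $X$ is smooth at $P$ with the net as its tangent space. By Bertini's theorem $X$ and $\Delta\setminus P$ are smooth. The initial terms of $\Lambda$ are the entries of $\adj M$, which have no common zero on the projectivised net. So Lemma~\ref{lem!veronese} applies with $w=(1,1,1)$, $m=2$ and $\Gamma=\{\det M=0\}$.

The cubic $\Gamma$ is smooth for a general net. For a nodal example take the following net, which has no member of rank one:
\[ M=\begin{pmatrix}0&x&y\\x&y&z\\y&z&x\end{pmatrix},\qquad\det M=2xyz-x^3-y^3. \]

\subsection{The family $X_{18}$}
Let $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$ be the grading of the Lie algebra of $G_2$ by the highest root, and let $Z\subset\PP(\fg)$ be the adjoint variety. The graded pieces have dimensions $1,4,4,4,1$, and $\fg_{\pm1}$ are spaces of binary cubics. Near $P=\PP(\fg_2)=[e]$, the variety $Z$ is parameterised by $\exp(\xi+z)e$ with $\xi\in\fg_{-1}$ and $z\in\fg_{-2}$. If $\xi$ and $z$ have weights $1$ and $2$, then the component in $\fg_{2-k}$ has degree $k$. After rescaling, the component in $\fg_1$ is $\xi$ and the component in $\fg_{-2}$ is $z^2-\disc\xi$ (see \cite{lm}).

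Let $\Sigma\subset Z$ be the zero locus of the $\fg_{-2}$ component, and let $\Lambda$ be spanned by the coordinates of the $\fg_{-1}$ component. The lowest nonzero component of a point of $Z$ is its limit under the grading torus, so it again lies in $Z$. Now $Z\cap\PP(\fg_{\pm1})$ is the twisted cubic of perfect cubes, and $Z\cap\PP(\fg_0)$ is empty because $\fg_0$ contains no long root. It follows that $\Lambda$ maps $\Sigma$ to a twisted cubic. Its base locus $T$ is the cone with vertex $P$ over the twisted cubic in $\PP(\fg_1)$. As before, $\Sigma\setminus T$ is reduced and homogeneous under the stabiliser of $P$, and hence smooth.

Choose a pencil of binary cubics containing no cube, cut out by linear forms $\ell_1,\ell_2$ on $\fg_1$. Put $X=Z\cap\{\ell_1=\lambda_1,\ \ell_2=\lambda_2\}$, where the $\lambda_i$ are general linear forms on $\fg_{-1}\oplus\fg_{-2}$, and put $\Delta=X\cap\Sigma$. Then $X\cap T=\{P\}$, and $X$ and $\Delta\setminus P$ are smooth. Coordinates $x,y$ on the pencil, together with $z$, are local coordinates at $P$ of weights $(1,1,2)$, and $\Gamma=\{z^2=\disc\xi\}$. A common zero on $\Gamma$ of the initial terms of $\Lambda$ would give a point of $T\setminus P$, and hence a cube in the pencil. So Lemma~\ref{lem!veronese} applies with $m=3$.

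The curve $\Gamma$ is smooth for a general pencil. It is nodal for the pencil $\xi=u\,(xv^2+y(u+v)^2)$ of cubics in $u,v$, which contains no cube and has discriminant proportional to $xy(x+y)^2$.

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm!main}]
The pairs \eqref{eq!standard} satisfy \eqref{eq!quartic}. So by Theorem~\ref{thm!ducat}, condition (1) holds if and only if $(X,\Delta)$ is standard. The implication $(2)\Rightarrow(1)$ was proved in \S\ref{sec!connect}, and $(1)\Rightarrow(3)$ is Theorem~\ref{thm!obstruction}. If $m(X)=1$ then (2) always holds. Otherwise $m(X)$ is prime, and $(3)\Rightarrow(2)$ is Proposition~\ref{prop!irrational}. Finally, \S\ref{sec!examples} gives pairs of coregularity zero and one which violate (2) in each of the families $V_4$, $X_{16}$ and $X_{18}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor!higher}]
By Mori \& Mukai \cite{mm}, $X$ is obtained from a primitive Fano threefold $X'$ by blowing up smooth curves, and so $h^{1,2}(X')\leq1$. Pushing $\Delta$ forward gives an equivalent log Calabi--Yau pair on $X'$. By the classification \cite{ip,mm}, either $X'$ is one of $\PP^3$, $Q$, $V_5$ and $X_{22}$, or it is a $\PP^1$-bundle over $\PP^2$ or $\PP^1\times\PP^1$. In the first case we apply Theorem~\ref{thm!main}. In the second we apply Proposition~\ref{prop!bundle} and Theorem~\ref{thm!ducat}.
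\end{proof}

\end{document}
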